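\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\m}{{\mathfrak{m}}}
\newcommand{\p}{{\mathfrak{p}}}
\newcommand{\ff}{{\underline{f}}}
\newcommand{\xx}{{\underline{x}}}
\newcommand{\D}{{\mathsf{D}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\lotimes}{\otimes^{\mathrm{L}}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{main}{Main Theorem}
\numberwithin{thm}{section}

\begin{document}

\title{The Auslander--Reiten conjecture and Koszul homology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Auslander--Reiten conjecture asserts that a module $M$ over a
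Noetherian algebra $\Lambda$ is projective once
$\Ext^i_\Lambda(M,M\oplus\Lambda)=0$ for all $i\geq 1$. It is now known to
fail for some finite-dimensional symmetric algebras. We prove it for the
Koszul homology algebra of every ideal of finite colength in a complete
intersection, and more generally of every strongly Cohen--Macaulay ideal.
In particular it holds for the Gorenstein ring $R\ltimes\omega_R$ whenever
$R$ is a Cohen--Macaulay almost complete intersection. The same method
proves it for the quotient of an excellent normal local domain by any ideal
with free Koszul homology.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The following statement was proposed for Artin algebras by M.~Auslander and
I.~Reiten \cite{AR}, and was taken up in higher dimension by Auslander,
S.~Ding, and \O.~Solberg \cite{ADS}.

\begin{conj*}[AR]
Let $\Lambda$ be a module-finite algebra over a commutative Noetherian
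ring. A finitely generated $\Lambda$-module $M$ with
$\Ext^i_\Lambda(M,M\oplus\Lambda)=0$ for all $i>0$ is projective.
\end{conj*}

Auslander, Ding, and Solberg proved AR for complete intersections by
lifting $M$ along a regular sequence. C.~Huneke and G.~Leuschke \cite{HL}
proved it for excellent Cohen--Macaulay normal domains containing the
rationals, and, by the same lifting, for their quotients by regular
sequences. After work of T.~Araya \cite{Araya} on Gorenstein rings,
K.~Kimura \cite{Kimura} established AR for all normal Noetherian rings.
J.~Lyle \cite{Lyle} has recently proved it for graded modules over reduced
positively graded Gorenstein algebras.

Some rings satisfy a stronger, asymptotic statement. Following
\cite{AINS}, we call a Gorenstein local ring $S$ {\it Ext-persistent} if
every finitely generated $S$-module $L$ with $\Ext^i_S(L,L)=0$ for $i\gg0$
has finite projective dimension. Regular rings are trivially
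Ext-persistent. So are complete intersections, by L.~Avramov and
R.-O.~Buchweitz \cite[Theorem~4.2]{AB}, and Gorenstein rings of codimension
at most four, by L.~M.~\c Sega \cite{Sega}.

In the other direction, two recent preprints \cite{OAI1,OAI2} give
noncommutative counterexamples to AR, the second over a finite-dimensional
symmetric algebra. Self-injectivity alone is therefore not enough.

Our main theorem removes the requirement that the sequence be regular, and
replaces the quotient ring by the whole Koszul homology algebra. Let
$\ff=f_1,\dots,f_n$ be a sequence in the maximal ideal of a local ring $S$.
Recall that $\ff$ is {\it strongly Cohen--Macaulay} if every nonzero Koszul
homology module $\HH_i(\ff;S)$ is maximal Cohen--Macaulay (MCM) over
$S/(\ff)$. This is automatic if $S/(\ff)$ is Artinian. When $S$ is
Gorenstein, it also holds for ideals in the linkage class of a complete
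intersection \cite{Huneke}, and whenever $S/(\ff)$ is Cohen--Macaulay and
$n\leq\operatorname{height}(\ff)+2$ \cite{AH}.

\begin{main}
Let $S$ be a complete intersection, or more generally an Ext-persistent
Gorenstein local ring. Let $\ff$ be a strongly Cohen--Macaulay sequence in
$S$, and let
$$H=\bigoplus_{i\geq 0}\HH_i(\ff;S)$$
be its Koszul homology algebra. If $M$ is a finitely generated $H$-module,
not necessarily graded, such that $\Ext^i_H(M,M\oplus H)=0$ for all $i>0$,
then $M$ is free.
\end{main}

For $S$ regular and $\ff$ a regular sequence, this is the theorem of
Auslander, Ding, and Solberg on complete intersections. At the other
extreme, every Artinian local ring is the degree zero part of a
self-injective algebra $H$ covered by the theorem. The algebra $H$ is
graded-commutative. It is commutative if $2=0$ in $S$, and also if it lies
in degrees $0$ and $1$. The latter case concerns {\it almost complete
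intersections}, that is, local rings whose completion is $P/I$, with $P$
regular and $I$ generated by $\operatorname{height}I+1$ elements.

\begin{thm}\label{aci}
Let $R$ be a Cohen--Macaulay almost complete intersection with canonical
module $\omega$.
\begin{enumerate}
\item AR holds for the commutative Gorenstein ring $R\ltimes\omega$.
\item If $M$ is a MCM $R$-module with
$\Ext^i_R(M,M\oplus R\oplus(M\otimes_R\omega))=0$ for all $i>0$, then $M$
is free.
\item AR holds for $R$ if every acyclic complex of finitely generated free
$R$-modules has acyclic dual.
\end{enumerate}
\end{thm}

There is no assumption here on characteristic, codimension, gradings or
smoothability. The hypothesis in (3) is the condition (tac) studied in
\cite{Lyle}.

When $H$ is free over its degree zero part, Ext-persistence is not needed,
and we obtain an extension of the theorem of Huneke and Leuschke.

\begin{thm}\label{normal}
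Let $S$ be a local ring whose completion satisfies AR, for instance an
excellent normal local domain. Let $R=S/(\ff)$, and assume that
$\HH_i(\ff;S)$ is a free $R$-module for every $i$. Then AR holds for $R$.
This applies in particular when
\begin{enumerate}
\item $(\ff)$ is a quasi-complete intersection ideal in the sense of
\cite{AHS}; or
\item $R$ is the closed fiber of a flat local homomorphism $B\to S$, where
$B$ is an arbitrary local ring.
\end{enumerate}
\end{thm}

These results fall short of settling AR for commutative rings, or even for
commutative Artinian Gorenstein rings. Every such ring $R$ is a retract of
an algebra $H$ as in the Main Theorem. But $H$ is usually not flat over
$R$, and we do not know how to carry the vanishing of $\Ext$ from $R$ to
$H$.

The idea of the proof is to regard the Koszul complex as a deformation of
its own homology. A module without self-extensions is the homology of a
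differential graded (DG) module over the Koszul complex. That DG module
must be perfect, and duality then forces its homology to be free. We carry
this out in Section~\ref{mainproof}, and prove Theorems~\ref{aci} and
\ref{normal} in Section~\ref{applications}. The argument needs a grading on
$M$, which is supplied in an appendix.

Throughout, local rings are commutative and Noetherian. Gradings are
homological, so that $(\Sigma^jN)_i=N_{i-j}$, and the usual sign rules are
in force. For graded $H$-modules $M$ and $N$ we write $\Hom_H(M,N)_0$ for
the maps of degree zero. If $M$ is finitely generated, the ordinary group
$\Ext^i_H(M,N)$ is the direct sum of the groups
$\Ext^i_H(M,\Sigma^jN)_0$ computed in the graded category. For a DG ring
$A$, we write $\D(A)$ for its derived category and $[X,Y]_A$ for the
morphisms in $\D(A)$. A DG module is {\it perfect} if it lies in the thick
subcategory generated by $A$.

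\section{Proof of the Main Theorem}\label{mainproof}

Let $(S,\m,k)$, $\ff$ and $H$ be as in the Main Theorem. Put $R=S/(\ff)$,
and let $A$ be the Koszul complex on $\ff$, viewed as a DG algebra. The
ring $H=\HH(A)$ is module-finite over its central subring $R$, and its
quotient by its radical is $k$. Thus finitely generated $H$-modules have
minimal free resolutions, and the projective ones are free. We first reduce
to dimension zero.

\begin{lemma}\label{reduce}
It is enough to prove the Main Theorem when $R$ is Artinian and $M$ is
graded.
\end{lemma}

\begin{proof}
Let $M'$ be a first syzygy of $M$. Since $\Ext^i_H(M,H)=0$ for $i>0$, the
same is true of $M'$, and
$$\Ext^i_H(M',M')\cong\Ext^{i+1}_H(M,M')\cong\Ext^i_H(M,M)=0
\qquad\text{for } i>0.$$
If $M'$ is free, then so is $M$, because $\Ext^1_H(M,H)=0$. As in
\cite{AR,HL}, we may therefore replace $M$ by any syzygy. Since $H$ is MCM
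over $R$, we may assume that $M$ is too.

Choose $\xx$ in $S$ mapping to a system of parameters of $R$. It is a
regular sequence on $H$ and on $M$. The long exact sequences of Koszul
homology show that the natural ring homomorphism $H\to\HH(\ff,\xx;S)$
induces an isomorphism $H/\xx H\cong\HH(\ff,\xx;S)$. A minimal free
resolution of $M$ reduces modulo $\xx$ to a minimal free resolution of
$M/\xx M$. Hence
$$\Ext^i_{H/\xx H}\bigl(M/\xx M,\,M/\xx M\oplus H/\xx H\bigr)\cong
\Ext^i_H\bigl(M,\,M/\xx M\oplus H/\xx H\bigr)=0$$
for $i>0$, and $M$ is free if $M/\xx M$ is. So we may assume that $R$ is
Artinian. Then $M$ admits a grading by Proposition~\ref{gradable}.
\end{proof}

The next proposition is valid over any DG ring. Its first part is the
unobstructed case of the realization theory of D.~Benson, H.~Krause, and
S.~Schwede \cite{BKS}, and its second part is a degenerate case of the
Eilenberg--Moore spectral sequence. We give a direct proof of both.

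\begin{prop}\label{realize}
Let $A$ be a DG ring with homology $H$. Let $M$ be a graded $H$-module with
$\Ext^i_H(M,\Sigma^jM)_0=0$ for all $i\geq3$ and all $j$. Then there is a
DG $A$-module $X$ with the following properties.
\begin{enumerate}
\item $\HH(X)\cong M$ as graded $H$-modules.
\item If $Y$ is a DG $A$-module with $\Ext^i_H(M,\Sigma^j\HH(Y))_0=0$ for
all $i\geq1$ and all $j$, then taking homology gives bijections
$$[X,\Sigma^jY]_A\longrightarrow\Hom_H(M,\Sigma^j\HH(Y))_0
\qquad\text{for all } j.$$
\end{enumerate}
\end{prop}

\begin{proof}
Choose exact sequences $0\to\Omega_{r+1}\to F_r\to\Omega_r\to0$ of graded
modules, with $\Omega_0=M$ and $F_r$ free. Let $P_r$ be a direct sum of
shifts of $A$ with $\HH(P_r)=F_r$. Then $[P_r,Z]_A=\Hom_H(F_r,\HH(Z))_0$
for every DG module $Z$.

Put $X_0=P_0$, and let $X_1$ be the cone of the morphism $P_1\to P_0$
inducing $F_1\to F_0$. For $r=1$ we then have an exact sequence
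\begin{equation}\label{stage}
0\longrightarrow M\longrightarrow\HH(X_r)\longrightarrow
\Sigma^r\Omega_{r+1}\longrightarrow0.
\end{equation}
Suppose that $X_r$ and (\ref{stage}) have been constructed for some
$r\geq1$. The class of (\ref{stage}) lies in
$\Ext^{r+2}_H(M,\Sigma^{-r}M)_0=0$, so we may choose a splitting
$\HH(X_r)=M\oplus\Sigma^r\Omega_{r+1}$. The surjection
$F_{r+1}\to\Omega_{r+1}$, followed by the inclusion of the second summand,
determines the first map in an exact triangle
\begin{equation}\label{cell}
\Sigma^rP_{r+1}\longrightarrow X_r\longrightarrow X_{r+1}\longrightarrow
\Sigma^{r+1}P_{r+1}.
\end{equation}
Its homology sequence gives (\ref{stage}) for $r+1$. For $r\geq1$, the map
$\HH(X_r)\to\HH(X_{r+1})$ is the identity on $M$ and is zero on the chosen
complement. The homotopy colimit $X$ of the $X_r$ therefore has homology
$M$.

Now let $Y$ be as in (2), and put $N=\HH(Y)$. We claim that
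$$[X_r,\Sigma^jY]_A\longrightarrow\Hom_H(\HH(X_r),\Sigma^jN)_0$$
is bijective for all $r$ and $j$. This holds for $r=0$. For $r\geq 0$, the
image of each map in the homology sequence of (\ref{cell}) is a shift of
$M$, $\Omega_{r+1}$ or $\Omega_{r+2}$. The functor $\Ext^1_H(-,N)_0$
vanishes on all of these, so the sequence stays exact under
$\Hom_H(-,N)_0$. The claim for $r+1$ now follows from the Five Lemma.

By the description of the transition maps, each inverse system
$\{\Hom_H(\HH(X_r),\Sigma^jN)_0\}_r$ is pro-isomorphic to the constant
system $\Hom_H(M,\Sigma^jN)_0$. It has that limit, and its $\lim^1$ is
zero. The Milnor exact sequence for $[X,\Sigma^jY]_A$ gives (2).
\end{proof}

Next we show that Ext-persistence passes from $S$ to the Koszul complex.
The morphism $\chi$ below is the usual cohomology operator, and its
nilpotence is used much as in \cite{AB}.

\begin{lemma}\label{perfect}
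Let $S$ be an Ext-persistent Gorenstein local ring and $A$ the Koszul
complex on a sequence $f_1,\dots,f_n$ in $S$. Let $X$ be a DG $A$-module
whose total homology is finitely generated over $S$. If
$[X,\Sigma^jX]_A=0$ for $j\gg0$, then $X$ is perfect.
\end{lemma}

\begin{proof}
We use induction on $n$. Suppose that $n=0$. Let $F$ be a minimal free
resolution of $X$, choose $s$ with $\HH_i(X)=0$ for $i>s$, and put
$L=\coker(F_{s+1}\to F_s)$. There is an exact triangle
$$F_{<s}\longrightarrow X\longrightarrow\Sigma^sL\longrightarrow
\Sigma F_{<s}.$$
Since $S$ is Gorenstein, $F_{<s}$ has finite projective and injective
dimension. It follows that $\Ext^j_S(L,L)\cong[X,\Sigma^jX]_S=0$ for
$j\gg0$. So $L$ has finite projective dimension, and $X$ is perfect.

For $n>0$, write $A=A'\langle e\rangle$, where $A'$ is the Koszul complex
on $f_1,\dots,f_{n-1}$ and $\partial e=f_n$. The kernel of the
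multiplication map $A\otimes_{A'}A\to A$ is generated by the cycle
$e\otimes1-1\otimes e$, and is isomorphic to $\Sigma A$ as a DG bimodule.
Tensoring with $X$ gives an exact triangle in $\D(A)$,
$$\Sigma X\longrightarrow A\otimes_{A'}X\longrightarrow X
\stackrel{\chi}{\longrightarrow}\Sigma^2X.$$
As $A$ is semifree over $A'$, the tensor product here is the derived one.
Hence $[X,\Sigma^jX]_{A'}\cong[A\otimes_{A'}X,\Sigma^jX]_A=0$ for $j\gg0$.
By induction $X$ is perfect over $A'$. So $A\otimes_{A'}X$ is perfect over
$A$; that is, $\chi$ has a perfect cone. By the octahedral axiom, so does
every iterate $\chi^m\colon X\to\Sigma^{2m}X$. For $m\gg0$ this iterate is
zero, and its cone has $\Sigma X$ as a direct summand.
\end{proof}

A perfect DG module need not have free homology. To get back from $X$ to
$M$ we use the classical self-duality of Koszul homology. Let $E$ be the
injective hull of $k$ over $S$, and write $(-)^\vee=\Hom_S(-,E)$ and
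$M^*=\Hom_H(M,H)$.

\begin{lemma}\label{duality}
Assume that $R$ is Artinian, and put $h=n-\dim S$. Then
$H^\vee\cong\Sigma^{-h}H$ as graded $H$-modules. Consequently
$(M^*)^\vee\cong\Sigma^{-h}M$ for every finitely generated graded
$H$-module $M$.
\end{lemma}

\begin{proof}
Let $d=\dim S$, and let $J$ be the minimal injective resolution of $S$.
Since $S$ is Gorenstein, $J$ is bounded and has $\Sigma^{-d}E$ as a
subcomplex. The terms of the quotient are sums of modules $E(S/\p)$ with
$\p\neq\m$. As $\HH(A)$ has finite length, $\Hom_S(A,-)$ takes each such
term to an acyclic complex. We obtain quasi-isomorphisms of DG $A$-modules
$$\Sigma^{-d}A^\vee\longrightarrow\Hom_S(A,J)\longleftarrow
\Hom_S(A,S)\cong\Sigma^{-n}A,$$
and taking homology gives the first assertion. Therefore
$M^*\cong\Hom_H(M,\Sigma^hH^\vee)\cong\Sigma^hM^\vee$, and the second
follows by Matlis duality.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
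By Lemma~\ref{reduce} we may assume that $R$ is Artinian and that $M$ is
graded. Let $X$ be the DG module given by Proposition~\ref{realize}, which
we may take to be semifree. Part (2) of that proposition, for $Y=X$ and
$Y=A$, shows that the natural maps
\begin{equation}\label{homs}
\HH(\Hom_A(X,X))\longrightarrow\Hom_H(M,M)
\quad\text{and}\quad
\HH(X^*)\longrightarrow M^*
\end{equation}
are bijective, where $X^*=\Hom_A(X,A)$. Since $M$ lies in finitely many
degrees, $[X,\Sigma^jX]_A=0$ for $j\gg0$. By Lemma~\ref{perfect}, $X$ is
perfect.

We claim that the K\"unneth map
$$\kappa\colon M^*\otimes_HM\longrightarrow\HH(X^*\otimes_AX)$$
is bijective. Put $Y=(X^*)^\vee$. By Lemma~\ref{duality},
$\HH(Y)\cong(M^*)^\vee$ is a shift of $M$, so Proposition~\ref{realize}(2)
applies to $Y$ as well. Thus
$$\HH(\Hom_A(X,Y))\longrightarrow\Hom_H(M,(M^*)^\vee)$$
is bijective. Hom-tensor adjointness identifies its source with
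$\HH(X^*\otimes_AX)^\vee$, its target with $(M^*\otimes_HM)^\vee$, and the
map itself with $\kappa^\vee$. This proves the claim.

Because $X$ is perfect and semifree, the natural map
$X^*\otimes_AX\to\Hom_A(X,X)$ is a quasi-isomorphism. So all three arrows
in
$$M^*\otimes_HM\stackrel{\kappa}{\longrightarrow}\HH(X^*\otimes_AX)
\longrightarrow\HH(\Hom_A(X,X))\longrightarrow\Hom_H(M,M)$$
are bijective. Up to the usual signs, the composite sends $\varphi\otimes x$
to the map $y\mapsto\varphi(y)x$, which factors through a shift of $H$. The
identity of $M$ is a finite sum of such maps. Hence $M$ is a direct summand
of a free module, and so is free.
\end{proof}

\section{Applications to commutative rings}\label{applications}

\begin{proof}[Proof of Theorem~\ref{aci}]
Put $T=R\ltimes\omega$.

(1) Both the vanishing of $\Ext$ and freeness can be checked after
completion. So we may assume that $R=P/(\ff)$, where $P$ is regular and
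$\ff=f_1,\dots,f_{c+1}$ generates an ideal of height $c$. By depth
sensitivity of the Koszul complex, $\HH_i(\ff;P)=0$ for $i\geq2$ and
$$\HH_1(\ff;P)\cong\Ext^c_P(R,P)\cong\omega.$$
Thus $\ff$ is strongly Cohen--Macaulay. Since $\HH_2(\ff;P)=0$, its Koszul
homology algebra is $T$, and the Main Theorem applies.

(2) Write $M^*=\Hom_R(M,R)$. Since $\omega$ has finite injective dimension
and $\Ext^i_R(M,R)=0$ for $i>0$, we have
\begin{equation}\label{omega}
M\lotimes_R\omega\simeq\RHom_R(\RHom_R(M,R),\omega)\simeq\RHom_R(M^*,\omega).
\end{equation}
The left side has no homology in negative degrees, and the right side has
none in positive degrees. Hence $\Tor^R_i(M,\omega)=0$, and so
$\Tor_i^R(M,T)=0$, for $i>0$. With $N=T\otimes_RM$, it follows that
$$\Ext^i_T(N,N\oplus T)\cong
\Ext^i_R\bigl(M,\,M\oplus(M\otimes_R\omega)\oplus R\oplus\omega\bigr).$$
This is zero for $i>0$, by the hypothesis and because $M$ is MCM. By (1),
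$N$ is free over $T$, so $M\cong R\otimes_TN$ is free over $R$.

(3) Suppose that $\Ext^i_R(M,M\oplus R)=0$ for $i>0$. Under the stated
condition on $R$, it is shown in \cite[Theorem~3.1 and its proof]{Lyle}
that $M$ and $M\otimes_RM^*$ are totally reflexive, and that
$\Tor^R_i(M,M^*)=0$ for $i>0$. Totally reflexive modules over a
Cohen--Macaulay ring are MCM. By (\ref{omega}),
$$\RHom_R(M,M\otimes_R\omega)\simeq\RHom_R(M\otimes_RM^*,\omega),$$
and the right side has homology only in degree zero. Now apply (2).
\end{proof}

For Theorem~\ref{normal} we use the DG version of the lifting theorem of
\cite{ADS}, due to S.~Nasseh and K.~Sather-Wagstaff.

\begin{prop}[{\cite[Main Theorem and its proof]{NSW}}]\label{lift}
Let $A$ be the Koszul complex on a sequence in the maximal ideal of a
complete local ring $S$. Let $X$ be a DG $A$-module whose total homology is
finitely generated over $S$. If $[X,\Sigma^2X]_A=0$, then
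$X\simeq A\otimes_SF$ for some bounded below complex $F$ of finitely
generated free $S$-modules.
\end{prop}

The lifted object is a complex, so we need to know that AR applies to
complexes as well.

\begin{lemma}\label{complex}
Let $S$ be a local ring satisfying AR. Let $F$ be a complex of finitely
generated free $S$-modules, with $F_i=0$ for $i<0$ and with bounded
homology. If $[F,\Sigma^j(F\oplus S)]_S=0$ for all $j>0$, then $F$ is
perfect.
\end{lemma}

\begin{proof}
Choose $s\geq0$ with $\HH_i(F)=0$ for $i>s$. Put
$L=\coker(F_{s+1}\to F_s)$ and $G=F_{<s}$, so that there is an exact
triangle
$$G\longrightarrow F\longrightarrow\Sigma^sL\longrightarrow\Sigma G.$$
For any $S$-module $N$ and any $i>0$ we have
$\Ext^i_S(L,N)=[F,\Sigma^{s+i}N]_S$. Taking $N=S$ gives
$\Ext^i_S(L,S)=0$. Taking $N=L$ gives an exact sequence
$$[F,\Sigma^iF]_S\longrightarrow\Ext^i_S(L,L)\longrightarrow
[F,\Sigma^{i+1}G]_S.$$
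The first term vanishes by hypothesis. So does the last, because
$\Sigma^{i+1}G$ is a finite iterated extension of complexes $\Sigma^jS$
with $j>0$. By AR, $L$ is free, and so $F$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
The completion of an excellent normal local domain is normal, so it
satisfies AR by \cite{Kimura}. In general, completion preserves the
freeness of the Koszul homology and detects the freeness of modules, so we
may assume that $S$ is complete. Let $A$ be the Koszul complex on $\ff$,
let $H=\HH(A)$, and let $M$ be a finitely generated $R$-module with
$\Ext^i_R(M,M\oplus R)=0$ for $i>0$.

Put $M'=H\otimes_RM$, a graded $H$-module. Since $H$ is free over $R$,
$$\Ext^i_H(M',M'\oplus H)\cong\Ext^i_R(M,M'\oplus H)=0
\qquad\text{for } i>0.$$
Proposition~\ref{realize} gives a DG $A$-module $X$ with $\HH(X)=M'$ and
\begin{equation}\label{connective}
[X,\Sigma^j(X\oplus A)]_A\cong\Hom_R(M,M'_{-j}\oplus H_{-j})=0
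\qquad\text{for } j>0.
\end{equation}
By Proposition~\ref{lift}, $X\simeq A\otimes_SF$, where $F$ is a bounded
below complex of finitely generated free modules. We may take $F$ to be
minimal.

Let $C$ be an $S$-complex with finitely generated homology modules. For
$f$ in the maximal ideal, $\HH_i(C)/f\HH_i(C)$ embeds in the $i$th Koszul
homology of $f$ on $C$. By induction and Nakayama's Lemma,
$\HH_i(A\otimes_SC)=0$ implies $\HH_i(C)=0$. Applying this to $C=F$, we see
that $\HH(F)$ is bounded and that $F_i=0$ for $i<0$. Next apply it to
$C=\RHom_S(F,F\oplus S)$, for which
$A\otimes_SC\simeq\RHom_A(X,X\oplus A)$. From (\ref{connective}) we get
$[F,\Sigma^j(F\oplus S)]_S=0$ for $j>0$. By Lemma~\ref{complex}, $F$ is
perfect. Hence $R\lotimes_AX\simeq R\otimes_SF$ is a perfect complex over
$R$.

On the other hand, $\Tor^H_i(R,M')\cong\Tor^R_i(R,M)$ is $M$ for $i=0$ and
is zero otherwise. The first quadrant Eilenberg--Moore spectral sequence
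therefore gives $R\lotimes_AX\simeq M$. So $M$ has finite projective
dimension. As $\Ext^i_R(M,R)=0$ for $i>0$, it is free.

It remains to check the two special cases. In case (1), the Koszul homology
is by definition the exterior algebra on a free $R$-module. In case (2),
take $\ff$ to generate the maximal ideal of $B$. Each $\HH_i(\ff;B)$ is a
vector space over the residue field of $B$. By flatness,
$\HH_i(\ff;S)\cong\HH_i(\ff;B)\otimes_BS$ is then free over $R$.
\end{proof}

\appendix
\section{Gradings on Rigid Modules}

It is a familiar principle that a module with no first self-extensions over
a graded algebra can be graded; see \cite{KMV} for a version over an
algebraically closed field. Our rings need not contain a field, so we give
a proof that does not use one. We rely on a theorem of R.~Gordon and
E.~Green \cite{GG}: over a $\mathbb Z$-graded Artin algebra, a finitely
generated graded module which is indecomposable as a graded module is also
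indecomposable as an ordinary module.

\begin{prop}\label{gradable}
Let $H=\bigoplus_iH_i$ be a graded ring which is module-finite over a
central Artinian subring $R\subseteq H_0$. Every finitely generated
$H$-module $M$ with $\Ext^1_H(M,M)=0$ admits a grading.
\end{prop}

\begin{proof}
Make $W=\bigoplus_{j\in\mathbb Z}Mt^j$ into a graded $H$-module by setting
$a\cdot(xt^j)=(ax)t^{i+j}$ for $a\in H_i$. Multiplication by $t$ is
$H$-linear, and evaluation at $t=1$ gives an exact sequence of ungraded
$H$-modules
$$0\longrightarrow W\xrightarrow{\ t-1\ }W\longrightarrow M
\longrightarrow0.$$
The module $W$ is finitely generated over the Noetherian ring
$R[t,t^{-1}]$. Computing with a resolution of $M$ by finitely generated
free modules, we see that $\Ext^1_H(M,W)$ is finitely generated over that
ring too. Since $\Ext^1_H(M,M)=0$, the element $t-1$ acts surjectively on
$\Ext^1_H(M,W)$, and therefore bijectively. It follows that
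$\Hom_H(M,W)\to\Hom_H(M,M)$ is surjective, so $W\to M$ has a section.

The image of this section lies in a finitely generated graded submodule
$W'$ of $W$, and $M$ is a direct summand of $W'$. Write $W'$ as a direct
sum of indecomposable graded modules. These are indecomposable as ordinary
modules by \cite{GG}. By the Krull--Schmidt theorem, $M$ is isomorphic to
the direct sum of some of them.
\end{proof}

\end{document}
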